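# Group-like points and the Majid–Radford theorem in braided categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a Hopf algebra in a braided category with split idempotents. Bespalov proved that the Hopf algebras with a projection onto $A$ are exactly the cross products $A\ltimes B$, where $B$ is a Hopf algebra in the category of crossed modules over $A$. We give a short proof of both directions, modelled on the semidirect product of groups. Coalgebra morphisms take the place of group elements. No antipode is assumed invertible.

## 1 Introduction

A group that retracts onto a subgroup is a semidirect product. Radford [R] found the analogue for Hopf algebras, and Majid recognized the second factor as a Hopf algebra in the category of crossed (Yetter–Drinfeld) modules; see [M1]. Bespalov [B, Theorems 4.1.2 and 4.1.3] extended both the construction and the decomposition to an arbitrary braided category. This braided Majid–Radford theorem is our subject. The quasitriangular and ribbon refinements that [B] builds on it are separate results and are not treated here.

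In [B] the bialgebra axiom for $A\ltimes B$ is checked with braid diagrams. The converse is derived from the work of Bespalov and Drabant [BD1]. They construct a tensor product and braiding for Hopf bimodules, prove an equivalence with crossed modules, and identify projections with bialgebras in Hopf bimodules. Other complete treatments are [AF] and [HS, Chapter 3]. One can also obtain cross products by reconstruction from module categories, following Majid [M2], or work with Hopf monads [BLV], assuming invertible antipodes and suitable coequalizers.

In this paper we use the formula

$$(a,b)(a',b')=(aa',\,b^{a'}b')$$

from group theory. Call a coalgebra morphism into $H$ a *group-like point* of $H$. The bialgebra axiom says that a product of two group-like points is group-like whenever the braiding interchanges them. A group-like point of $A\ltimes B$ is a pair of group-like points interchanged by the crossed-module braiding. Three one-line rules (Lemma 3.3.1) show that the formula above preserves such pairs, so $A\ltimes B$ is a bialgebra. The same equalities, read backwards, give the axioms for $B$ in the converse. Antipodes are inverses in a monoid. Thus we need no Hopf modules, relative tensor products or reconstruction, and we never expand the coproduct of a product in $A\ltimes B$.

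Several ingredients are known. The idempotent and the structure maps of $B$ are Radford's, in the braided form of [B, BD1]. The morphisms $c_{X,Y}$, their hexagon and linearity properties, and the use of arrow reversal appear in [B]; we prove what we need. Treating coalgebra morphisms as points is classical for cocommutative coalgebras (cf. [GP]). The relation $\perp$ below defines Böhm's admissible spans of comonoids [Bö, Example 2.3]. Lemma 2.3.1 is the universal property of a smash coproduct [CIMZ, BD2]. Our contribution is to derive the theorem from the interplay of the two interchange relations.

The paper is arranged as follows. Section 2 introduces points. Section 3 treats crossed modules and the three rules. Section 4 proves the two directions of the theorem.

## 2 Preliminaries

**2.1.** Let $(\mathcal C,\otimes,\underline 1,\Psi)$ be a braided category, taken strict by Mac Lane's coherence theorem. An object also denotes its identity morphism. A *braided group* is a Hopf algebra in $\mathcal C$, with structure maps $\mu,\eta,\Delta,\epsilon,S$. Modules and comodules are right ones, with action $\rho$ and coaction $\delta$. Their morphisms are called *linear* and *colinear*. Over a bialgebra $A$ they form monoidal categories $\mathcal C_A$ and $\mathcal C^A$ under the diagonal action and coaction.

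"Dually" means that a statement already proved is applied in $\mathcal C^{\rm op}$. This exchanges algebras with coalgebras and modules with comodules, and preserves the order of tensor factors.

**2.2.** A *point* of an object $X$ is a morphism $x:D\to X$, where $D$ is any coalgebra. Points in the same formula have the same domain $D$. Write

$$f(x)=f\circ x,\qquad (x,y)=(x\otimes y)\circ\Delta_D,\qquad ()=\epsilon_D .$$

By the coalgebra axioms, inner brackets and empty tuples may be dropped from a tuple. Moreover $(f\otimes g)(x,y)=(f(x),g(y))$. So morphisms are applied to adjacent entries just as maps of sets are.

The points of an algebra form the convolution monoid, with $xy=\mu(x,y)$ and $1=\eta()$. Algebra morphisms induce monoid homomorphisms. For a module we write $x^a=\rho(x,a)$.

The entries of a tuple cannot in general be interchanged. We write

$$x\perp y\quad\text{if}\quad \Psi(x,y)=(y,x).$$

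This relation need not be symmetric. Naturality of $\Psi$ and the hexagon identities give the following rule, which we use without comment:

> If $x_k\perp y_l$ for all $k,l$, then $f(x_1,\dots,x_m)\perp g(y_1,\dots,y_n)$ for all morphisms $f,g$ and all $m,n\ge0$.

A point $x$ of a coalgebra is *group-like* if $\Delta(x)=(x,x)$ and $\epsilon(x)=()$, that is, if it is a coalgebra morphism. The definitions of the tensor product algebra and of the diagonal action give

$$(x,y)(x',y')=(xx',yy')\quad\text{if }y\perp x', \tag{2.1}$$

$$(x,y)^a=(x^a,y^a)\quad\text{if $a$ is group-like and }y\perp a. \tag{2.2}$$

Call a point *generic* if it is a split epimorphism. Two morphisms that agree at a generic point are equal.

**2.3.** Let $U,V$ be coalgebras, and let $\tau:U\otimes V\to V\otimes U$ satisfy $(\epsilon\otimes U)\circ\tau=U\otimes\epsilon$ and $(V\otimes\epsilon)\circ\tau=\epsilon\otimes V$. Suppose that

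$$\Delta=(U\otimes\tau\otimes V)\circ(\Delta_U\otimes\Delta_V),\qquad \epsilon=\epsilon_U\otimes\epsilon_V$$

define a coalgebra $U\otimes_\tau V$. Put $\pi_U=U\otimes\epsilon$ and $\pi_V=\epsilon\otimes V$.

**LEMMA 2.3.1.** *A group-like point $w$ of $U\otimes_\tau V$ equals $(\pi_U(w),\pi_V(w))$, and both entries are group-like. If $u$ is group-like, then $(u,v)$ is group-like if and only if $v$ is group-like and $\tau(u,v)=(v,u)$.*

*Proof.* By the counit conditions, $\pi_U$ and $\pi_V$ are coalgebra morphisms and

$$(\pi_U\otimes\pi_V)\circ\Delta={\rm id},\qquad(\pi_V\otimes\pi_U)\circ\Delta=\tau .$$

Evaluating at $w$ gives the first claim and $\tau(w)=(\pi_V(w),\pi_U(w))$. If $u$ and $w=(u,v)$ are group-like, then $v=\pi_V(w)$ is group-like, so $u=\pi_U(w)$ and $\tau(u,v)=(v,u)$. Conversely, the stated conditions give $\Delta(u,v)=(u,\tau(u,v),v)=(u,v,u,v)$ and $\epsilon(u,v)=()$. $\square$

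Take $\tau=\Psi$. The identity of a tensor product coalgebra $U_1\otimes\dots\otimes U_n$ is then a tuple $(u_1,\dots,u_n)$ of group-like points with $u_k\perp u_l$ for $k<l$. We call it the *universal tuple*. If $f_1,\dots,f_n$ are split epimorphisms, then $(f_1(u_1),\dots,f_n(u_n))=f_1\otimes\dots\otimes f_n$ is generic.

The bialgebra axioms say that $\eta$ and $\mu$ are coalgebra morphisms. Using universal tuples, we can restate them and the antipode axiom as follows.

- An algebra and coalgebra $H$ is a bialgebra if and only if $1$ is group-like and $gh$ is group-like for all group-like points $g\perp h$.
- A bialgebra has an antipode if and only if every group-like point $h$ is invertible. In that case $S(h)=h^{-1}$.

## 3 Crossed modules

**3.1.** Let $A$ be a bialgebra, regarded as a module and a comodule through $\mu$ and $\Delta$. For a module $X$ and a comodule $Y$ put

$$\lambda_{X,Y}=(Y\otimes\rho)\circ(\Psi_{X,Y}\otimes A),\qquad c_{X,Y}=\lambda_{X,Y}\circ(X\otimes\delta):X\otimes Y\to Y\otimes X .$$

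The morphism $c_{X,Y}$ is natural for linear maps in $X$ and colinear maps in $Y$. It is the identity if $X$ or $Y$ is $\underline 1$. Its definition is self-dual, with the two arguments exchanged. The diagonal action and coaction are

$$\rho_{X\otimes X'}=(\rho\otimes X')\circ(X\otimes c_{X',A}),\qquad \delta_{Y\otimes Z}=(Y\otimes c_{A,Z})\circ(\delta\otimes Z). \tag{3.1}$$

Write $\rho_2=\rho\circ(\rho\otimes A)=\rho\circ(X\otimes\mu)$. Then

$$c_{X,Y}\circ(\rho\otimes Y)=\lambda_{X,Y}\circ(X\otimes c_{A,Y}), \tag{3.2}$$

since by naturality of $\Psi$ both sides equal $(Y\otimes\rho_2)\circ(\Psi_{X\otimes A,Y}\otimes A)\circ(X\otimes A\otimes\delta)$.

**LEMMA 3.1.1.** *For modules $X,X'$ and comodules $Y,Z$,*

$$c_{X,Y\otimes Z}=(Y\otimes c_{X,Z})\circ(c_{X,Y}\otimes Z),\qquad c_{X\otimes X',Y}=(c_{X,Y}\otimes X')\circ(X\otimes c_{X',Y}).$$

*Proof.* By (3.2), the right side of the first identity is $(Y\otimes\lambda_{X,Z})\circ(\Psi_{X,Y}\otimes c_{A,Z})\circ(X\otimes\delta\otimes Z)$. By (3.1) this is $\lambda_{X,Y\otimes Z}\circ(X\otimes\delta_{Y\otimes Z})$. The second identity is dual. $\square$

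Consequently $c$ can replace $\Psi$ in tensor products of algebras. If $U$ is an algebra in $\mathcal C^A$ and $V$ is an algebra in $\mathcal C_A$, then $U\otimes V$ is an algebra with product $(\mu\otimes\mu)\circ(U\otimes c_{V,U}\otimes V)$ and unit $\eta\otimes\eta$. Indeed, naturality and the lemma let units and products pass through $c$. Both triple products become

$$(U\otimes U\otimes c\otimes V\otimes V)\circ(U\otimes c\otimes c\otimes V)$$

followed by the triple products of $U$ and $V$. Dually, a coalgebra $U$ in $\mathcal C_A$ and a coalgebra $V$ in $\mathcal C^A$ give a coalgebra $U\otimes_cV$, to which Lemma 2.3.1 applies.

**3.2.** We use the definition of [B], written in terms of $c$.

**DEFINITION 3.2.1.** A *crossed module* is a module and comodule $Y$ such that

$$c_{A,Y}\circ c_{Y,A}=\rho_{Y\otimes A}\circ(\delta\otimes A). \tag{3.3}$$

Crossed modules, with the maps that are both linear and colinear, form the category $\mathcal{DY}(\mathcal C)^A_A$.

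The right side of (3.3) is $(\rho\otimes\mu)\circ(Y\otimes\Psi\otimes A)\circ(\delta\otimes\Delta)$, so the definition is self-dual.

**LEMMA 3.2.2.** *Let $Y$ be a module and comodule. If $Y$ is a crossed module, then $c_{X,Y}$ is linear for every module $X$. If $c_{A,Y}$ is linear, then $Y$ is a crossed module.*

*Proof.* Put $\lambda=\lambda_{X,Y}$, and let $L$ and $R$ be the left and right sides of (3.3). We have $\rho_{Y\otimes X}\circ(\lambda\otimes A)=\lambda\circ(X\otimes\rho_{Y\otimes A})$, since by naturality of $\Psi$ both sides equal

$$(\rho\otimes\rho_2)\circ(\Psi_{X,Y\otimes A}\otimes A\otimes A)\circ(X\otimes Y\otimes\Psi_{A,A}\otimes A)\circ(X\otimes Y\otimes A\otimes\Delta).$$

This gives the first of the following identities, and (3.1) with (3.2) gives the second:

$$\rho_{Y\otimes X}\circ(c_{X,Y}\otimes A)=\lambda\circ(X\otimes R),\qquad c_{X,Y}\circ\rho_{X\otimes Y}=\lambda\circ(X\otimes L).$$

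So $L=R$ implies linearity. For the converse take $X=A$ and use $\lambda_{A,Y}\circ(\eta\otimes Y\otimes A)={\rm id}$. $\square$

By the two lemmas, a tensor product of crossed modules is a crossed module. On crossed modules $c$ is linear and, dually, colinear. Hence it is a pre-braiding of $\mathcal{DY}(\mathcal C)^A_A$, that is, a braiding not required to be invertible.

A *bialgebra in* $\mathcal{DY}(\mathcal C)^A_A$ is thus a crossed module $B$ which is an algebra and a coalgebra, such that:

- $\mu,\eta,\Delta,\epsilon$ are linear and colinear;
- $\eta$ and $\mu:B\otimes_cB\to B$ are coalgebra morphisms.

It is a Hopf algebra there if it also has a linear and colinear antipode.

**3.3.** For a point $x$ of a module and a point $y$ of a comodule, write

$$x\perp_c y\quad\text{if}\quad c(x,y)=(y,x).$$

**LEMMA 3.3.1.** *Let $x$ be a point of a module, $y,z$ points of comodules $Y,Z$, and $a$ a point of $A$.*

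1. *If $x\perp_c y$ and $x\perp_c z$, then $x\perp_c f(y,z)$ for every colinear $f$.*
2. *If $x\perp y$ and $a\perp_c y$, then $x^a\perp_c y$.*
3. *Let $Y$ be a crossed module, and let $a$ be group-like with $x\perp a$ and $y\perp a$. If $x\perp_c y$, then $x^a\perp_c y^a$.*

*Proof.* (1) Lemma 3.1.1 gives $c(x,(y,z))=(y,z,x)$. Now use naturality of $c$.

(2) By (3.2), $c(x^a,y)=\lambda(x,c(a,y))=\lambda(x,y,a)=(y,x^a)$.

(3) By (2.2) and linearity of $c$, we have $c(x^a,y^a)=c((x,y)^a)=(y,x)^a=(y^a,x^a)$. $\square$

## 4 Cross products

**4.1.** Let $B$ be an algebra in $\mathcal C_A$ and a coalgebra in $\mathcal C^A$. The *cross product* $A\ltimes B$ is $A\otimes B$ with the algebra and coalgebra structures of 3.1:

$$\mu=(\mu_A\otimes\mu_B)\circ(A\otimes c_{B,A}\otimes B),\qquad\Delta=(A\otimes c_{A,B}\otimes B)\circ(\Delta_A\otimes\Delta_B).$$

These are the structures used in [B]. If $a'$ is group-like and $b\perp a'$, then $c_{B,A}(b,a')=\lambda(b,a',a')=(a',b^{a'})$, and so

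$$(a,b)(a',b')=(aa',\,b^{a'}b'). \tag{4.1}$$

By Lemma 2.3.1, the group-like points of $A\ltimes B$ are the pairs $(a,b)$ of group-like points with $a\perp_c b$.

**THEOREM 4.1.1.** *If $B$ is a bialgebra in $\mathcal{DY}(\mathcal C)^A_A$, then $A\ltimes B$ is a bialgebra in $\mathcal C$, and $i=A\otimes\eta$, $p=A\otimes\epsilon$ are bialgebra morphisms with $p\circ i={\rm id}_A$. If $A$ and $B$ have antipodes, so does $A\ltimes B$.*

*Proof.* Let $(a,b)\perp(a',b')$ be group-like points of $A\ltimes B$. Then $aa'$ is group-like. So is $b^{a'}$, because $\Delta_B$ and $\epsilon_B$ are linear:

$$\Delta(b^{a'})=(b,b)^{a'}=(b^{a'},b^{a'}),\qquad\epsilon(b^{a'})=()^{a'}=(). \tag{4.2}$$

Apply rule (3) of Lemma 3.3.1 to $a\perp_c b$, and rule (2) twice to $a'\perp_c b'$. This gives

$$aa'\perp_c b^{a'},\qquad aa'\perp_c b',\qquad b^{a'}\perp_c b' .$$

By the last relation $(b^{a'},b')$ is group-like in $B\otimes_cB$, so $b^{a'}b'$ is group-like. By the first two relations and rule (1), $aa'\perp_c b^{a'}b'$. Hence the product (4.1) is group-like.

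Since $\eta_B$ is colinear, $a\perp_c1$ for every $a$. So $(a,1)$ is group-like whenever $a$ is; in particular the unit $(1,1)$ is. Thus $A\ltimes B$ is a bialgebra and $i$ is a coalgebra morphism. Since units pass through $c$, the maps $i$ and $\eta\otimes B$ are algebra morphisms and

$$(a,b)=(a,1)(1,b).$$

Dually $p$ is a bialgebra morphism, and clearly $p\circ i={\rm id}$. If $A$ and $B$ have antipodes and $(a,b)$ is group-like, both factors on the right are invertible. Hence $A\ltimes B$ has an antipode. $\square$

**4.2.** We turn to the converse.

**THEOREM 4.2.1.** *Suppose that idempotents split in $\mathcal C$. Let $A$ be a braided group, $H$ a bialgebra, and $A\xrightarrow{\,i\,}H\xrightarrow{\,p\,}A$ bialgebra morphisms with $p\circ i={\rm id}_A$. Then there are a bialgebra $B$ in $\mathcal{DY}(\mathcal C)^A_A$ and a bialgebra isomorphism $A\ltimes B\simeq H$ compatible with $i$ and $p$. If $H$ is a braided group, then $B$ is a Hopf algebra in $\mathcal{DY}(\mathcal C)^A_A$.*

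*Proof.* We regard points of $A$ as points of $H$ through $i$.

*Step 1: the kernel.* Put

$$\ell=(p\otimes H)\circ\Delta:H\to A\otimes H,\qquad\Pi=\mu\circ((i\circ S_A)\otimes H)\circ\ell .$$

Then $\ell$ is an algebra morphism, and $\ell\circ f=\eta\otimes f$ implies $\Pi\circ f=f$. For a group-like point $h$ of $H$, put $a=p(h)$ and $b=\Pi(h)=a^{-1}h$. By (2.1),

$$\ell(a)\ell(b)=\ell(h)=(a,ab)=(a,a)(1,b)=\ell(a)(1,b).$$

Cancelling $\ell(a)$ and taking $h={\rm id}_H$ gives $\ell\circ\Pi=\eta\otimes\Pi$. Hence $\Pi$ is idempotent. Split it as $\Pi=j\circ q$, with $q\circ j={\rm id}_B$. Then $j$ is the equalizer of the algebra morphisms $\ell$ and $\eta\otimes H$, so $B$ is a subalgebra of $H$. We omit $j$ in products.

*Step 2: the factorization.* Let $a$ be a group-like point of $A$ and $b$ any point of $B$. By (2.1), $\ell(ab)=(a,ab)$, and $\ell(ba)=(1,b)(a,a)=(a,ba)$ if $b\perp a$. Therefore

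$$\Pi(ab)=b,\qquad\qquad\Pi(ba)=a^{-1}ba\quad\text{if }b\perp a. \tag{4.3}$$

It follows that

$$\phi=\mu\circ(i\otimes j):A\otimes B\to H,\qquad\psi=(A\otimes q)\circ\ell=(p\otimes q)\circ\Delta$$

are mutually inverse. Indeed, $\phi(\psi(h))=p(h)\Pi(h)=h$ for $h={\rm id}_H$. Also $\psi(\phi(a,b))=(a,q(ab))=(a,b)$, and $(a,b)$ can be chosen generic by applying $A\otimes q$ to the universal pair of $A\otimes H$.

Define $\rho=q\circ\mu\circ(j\otimes i)$. By (4.3), $b^a=a^{-1}ba$ whenever $a$ is group-like and $b\perp a$. Take the universal tuple of $H\otimes H\otimes A\otimes A$ and apply $q$ to its first two entries, obtaining $(b,b',a,a')$. Conjugation satisfies

$$(b^a)^{a'}=b^{aa'},\qquad b^1=b,\qquad(bb')^a=b^a\,b'^{\,a},\qquad1^a=1 .$$

Every subtuple of $(b,b',a,a')$ is generic, since $q$ and the counits of $A$ and $H$ are split epimorphisms. So $B$ is an algebra in $\mathcal C_A$.

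Now let $(g,h)$ be the universal pair of $H\otimes H$, and put

$$(a,b,a',b')=(p(g),q(g),p(h),q(h))=\psi\otimes\psi . \tag{4.4}$$

This point is generic, and $ab\,a'b'=aa'\,b^{a'}b'$. Also $\phi(1,1)=1$. By (4.1), $\phi$ is an algebra isomorphism $A\ltimes B\to H$.

Reversing arrows preserves the hypotheses and the morphism $\Pi=\mu\circ((i\circ S_A\circ p)\otimes H)\circ\Delta$. It exchanges $i$ with $p$, $j$ with $q$, and $\phi$ with $\psi$. So, dually, $q$ makes $B$ a quotient coalgebra of $H$, the coaction $\delta=(q\otimes p)\circ\Delta\circ j$ makes it a coalgebra in $\mathcal C^A$, and $\psi$ is a coalgebra isomorphism $H\to A\ltimes B$. By (4.3), $\psi\circ i=A\otimes\eta$, and dually $p\circ\phi=A\otimes\epsilon$.

From now on, "group-like" for a point of $B$ refers to this quotient coalgebra.

*Step 3: the crossed module.* Let $(g,a')$ be the universal pair of $H\otimes A$, and put $a=p(g)$, $b=q(g)$. The points $g$ and $ga'$ are group-like. Hence so are their images $(a,b)$ and $(aa',b^{a'})$ under $\psi$. By Lemma 2.3.1, $b$ and $b^{a'}$ are group-like, $a\perp_c b$ and $aa'\perp_c b^{a'}$. By (2.2), this gives

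$$\Delta_B(b^{a'})=\Delta_B(b)^{a'},\qquad\epsilon_B(b^{a'})=\epsilon_B(b)^{a'},\qquad c\big((a,b)^{a'}\big)=(b^{a'},aa')=\big(c(a,b)\big)^{a'} .$$

The points $(b,a')=q\otimes A$ and $(a,b,a')=\psi\otimes A$ are generic. So $\Delta_B$, $\epsilon_B$ and $c_{A,B}$ are linear, and $B$ is a crossed module by Lemma 3.2.2. Dually, $\mu_B$ and $\eta_B$ are colinear.

*Step 4: the bialgebra axiom.* Return to the points (4.4). The point $b^{a'}$ is group-like by (4.2), and $b^{a'}\perp_c b'$ by Lemma 3.3.1(2). So

$$(b^{a'},b')=(\rho\otimes B)\circ(q\otimes\psi)$$

is a group-like point of $B\otimes_cB$. It is generic, because $B\otimes\eta$ splits $\rho$. Its image under $\mu_B$ is $b^{a'}b'=q(gh)$, which is group-like. Hence $\mu_B:B\otimes_cB\to B$ is a coalgebra morphism. So is $\eta_B=q\circ\eta_H$. Thus $B$ is a bialgebra in $\mathcal{DY}(\mathcal C)^A_A$.

*Step 5: the antipode.* Suppose that $H$ has an antipode, and let $h={\rm id}_H$. The point $\Pi=p(h)^{-1}h$ has a convolution inverse $T$. The monoid homomorphisms induced by $\ell$ and $\eta\otimes H$ agree at $\Pi$, hence at $T$. So $\Pi\circ T=T$, and dually $T\circ\Pi=T$. Therefore $T=j\circ S_B\circ q$, where $S_B=q\circ T\circ j$.

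Since $j$ is an algebra morphism and $q$ a coalgebra morphism, $f\mapsto j\circ f\circ q$ is a homomorphism of convolution monoids. It is injective, and sends ${\rm id}_B$ to $\Pi$ and $S_B$ to $T$. Hence $S_B$ is an antipode for $B$.

Finally, let $(b,a)$ be the universal pair of $B\otimes A$. By (4.2), $b^a$ is group-like, so

$$S_B(b^a)=(b^a)^{-1}=a^{-1}b^{-1}a=S_B(b)^a .$$

Thus $S_B$ is linear and, dually, colinear. $\square$

**4.3.** The two constructions are mutually inverse up to isomorphism. For $H=A\ltimes B$, the factorization $(a,b)=(a,1)(1,b)$ of the identity gives $\Pi=(\eta\circ\epsilon)\otimes B$. With $j=\eta\otimes B$ and $q=\epsilon\otimes B$, formula (4.1) and its dual return the original structure of $B$.

Inverting the same factorization gives $S(a,b)=(1,b^{-1})(a^{-1},1)=c_{B,A}(b^{-1},a^{-1})$. Since $c_{A,B}(a,b)=(b,a)$, we recover the formula of [B]:

$$S_{A\ltimes B}=c_{B,A}\circ(S_B\otimes S_A)\circ c_{A,B}.$$
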